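\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title{The Fundamental Groups of Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lusztig varieties, Hessenberg varieties, fundamental group, Coxeter groups}
\subjclass[2010]{Primary 14M15, 14F35}

\begin{abstract}
Lusztig varieties are the group analogues of Hessenberg varieties. We find the connected components of every closed Lusztig variety and show that they are rationally chain connected and simply connected. For an arbitrary union of Lusztig varieties of one element, we identify the fundamental group of each component with an explicit subquotient of a Coxeter group.
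\end{abstract}
\maketitle

\section{Introduction}

This paper determines the connected components and fundamental groups of Lusztig varieties and of their unions. These subvarieties of the flag variety underlie the theory of character sheaves \cite{L}. We place no restriction on the Lie type, the group element, or the Weyl group element.

Let $G$ be a connected reductive group over $\C$ with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$ and simple reflections $S$. Let $\Omega\subseteq W$ be a nonempty lower ideal for the Bruhat order. For $g\in G$ set
\[
Y_\Omega(g)=\{hB\in G/B : h^{-1}gh\in B\Omega B\}.
\]
When $\Omega=\{v:v\le w\}$ this is the Lusztig variety $Y_w(g)$, and in general it is a union of such varieties. After conjugating, the semisimple part $g_s$ of $g$ lies in $T$. Let $W_M$ be the Weyl group of $M=Z_G(g_s)^\circ$, and put $J=\Omega\cap S$.

Precup \cite{P} gave a connectedness criterion for semisimple Hessenberg varieties using an affine paving, and joined any two points of a nilpotent one by rational curves. A Lusztig variety need not have an affine paving, even when $g$ is regular semisimple (Remark \ref{nopave}). We nevertheless obtain the following, which is Theorem \ref{comp} below.

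\begin{THM}
The connected components of $Y_\Omega(g)$ are indexed by $W_M\backslash W/W_J$, and each is rationally chain connected.
\end{THM}

Earlier work on Lusztig varieties treats regular semisimple elements \cite{BHL} and irreducibility for regular elements \cite{HL}. A Hessenberg variety whose Hessenberg space contains all negative simple root spaces is known to be connected (see \cite{BC}). The analogous question for Deligne--Lusztig varieties is studied in \cite{G}.

Our main results concern fundamental groups. The first is Theorem \ref{simply}.

\begin{THM}
For all $w\in W$ and $g\in G$, every connected component of $Y_w(g)$ is simply connected.
\end{THM}

Unions behave differently. Let $\tW$ be the Coxeter group with generators $J$ in which $st$ has the same order as in $W$ if $st\in\Omega$ or $ts\in\Omega$, and infinite order otherwise. Let $\varphi:\tW\to W$ be the natural map. For $x\in W$ put $\Gamma_x=\varphi^{-1}(x^{-1}W_Mx)$, and let $R_x$ be the subgroup generated by the reflections of $\tW$ that lie in $\Gamma_x$. The following is Theorem \ref{pi1}.

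\begin{THM}
The component of $Y_\Omega(g)$ indexed by $W_MxW_J$ has fundamental group $\Gamma_x/R_x$.
\end{THM}

Thus the fundamental group is independent of the unipotent part of $g$ and depends only on the elements of $\Omega$ of length at most two. Hyperbolic surface groups already occur for $GL_5$. The same formula holds for unions of Hessenberg varieties (Theorem \ref{hess}).

These results stop at the fundamental group. They do not settle the main open problem about Lusztig varieties in higher degrees, Haiman's positivity conjecture \cite{H}, for which see \cite{M}.

The second section collects the facts we need. The third and fourth treat unipotent and arbitrary elements, and the fifth treats unions.

\section{Preliminaries}

Write $\B=G/B$. Let $U$ be the unipotent radical of $B$, let $U_\gamma$ be the root subgroup of a root $\gamma$, and let $\dot w$ be a representative of $w\in W$. For $I\subseteq S$ let $P_I\supseteq B$ be the standard parabolic subgroup with Weyl group $W_I$. The support of $w$ is $J(w)=\{s\in S:s\le w\}$.

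Varieties carry the classical topology. A projective variety is \emph{rationally chain connected} if any two of its points lie on a connected union of rational curves in it.

\begin{defn}
Points $hB,h'B\in\B$ are in relative position $v$ if $h^{-1}h'\in B\dot vB$. The Lusztig variety $Y_w(g)$ consists of those $y\in \B$ for which $y,gy$ are in a relative position $v\le w$.
\end{defn}

In the two extreme cases, $Y_e(g)$ is the fixed locus $\B^g$, and $Y_w(g)=\B$ for the longest element $w$. Both $Y_w(g)$ and $W_M$ depend only on the image of $g$ in the adjoint group. We may therefore assume that $G$ is semisimple and simply connected when convenient. Write $g=g_su$ for the Jordan decomposition, so that $u\in M$.

\begin{lem}\label{fixed}
The locus $(G/P_I)^{g_s}$ is the disjoint union of the closed orbits $M\dot xP_I/P_I$ for $x\in W_M\backslash W/W_I$. The locus $(G/P_I)^g$ is the set of points in these orbits fixed by $u$.
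\end{lem}

\begin{proof}
A parabolic subgroup containing $g_s$ has a maximal torus containing $g_s$, and this torus is $M$-conjugate to $T$. Hence every $M$-orbit in $(G/P_I)^{g_s}$ contains a point $\dot xP_I$. The orbit is closed because $M\cap\dot xB\dot x^{-1}$ is a Borel subgroup of $M$, and its $T$-fixed points form a single $W_M$-orbit. Finally, a closed subgroup contains $g$ exactly when it contains $g_s$ and $u$.
\end{proof}

We use the following case of Smale's Vietoris theorem.

\begin{lem}[\cite{Sm}]\label{smale}
Let $f$ be a continuous semialgebraic surjection between compact semialgebraic sets. If its fibers are connected, then $f$ is bijective on connected components and surjective on fundamental groups. If the fibers are also simply connected, then $f$ is bijective on fundamental groups.
\end{lem}

\section{Unipotent Lusztig Varieties}

In this section we carry Precup's root curves \cite[\S4]{P} over to the group and show that they also control the fundamental group. When $\Omega=\{e\}$, the conclusion is close to Horrocks' theorem on fixed loci of unipotent groups \cite{Ho}.

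For $v\in W$ let $\Phi_v=\{\gamma>0:v^{-1}\gamma<0\}$ and $X_v=B\dot vB/B$.

\begin{lem}\label{lines}
Let $u\in U$ and $v\ne e$, and let $\gamma$ be a root of maximal height in $\Phi_v$. If $a\in U$ and $a\dot vB\in Y_\Omega(u)$, then $aU_\gamma\dot vB/B\subseteq Y_\Omega(u)$. Consequently $X_v\cap Y_\Omega(u)\cong\C\times A$ for some variety $A$.
\end{lem}

\begin{proof}
Put $u'=a^{-1}ua\in U$ and let $z\in U_\gamma$. By the commutator relations, $z^{-1}u'z=u'c$, where $c$ is a product of elements of root subgroups of height greater than that of $\gamma$. None of these roots lies in $\Phi_v$, so $\dot v^{-1}c\dot v\in B$. Therefore
\[
(az\dot v)^{-1}u(az\dot v)\in (a\dot v)^{-1}u(a\dot v)B\subseteq B\Omega B.
\]
For the last claim, identify $X_v$ with $\prod_{\beta\in\Phi_v}U_\beta$, placing $U_\gamma$ last.
\end{proof}

\begin{lem}\label{push}
Let $X$ be a projective variety and $X_0$ a nonempty closed subvariety with $X-X_0\cong\C\times A$. If $X_0$ is connected and simply connected, then so is $X$.
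\end{lem}

\begin{proof}
The closure of each line $\C\times\{a\}$ meets $X_0$, so $X$ is connected. Choose a neighborhood $N$ of $X_0$ that strongly deformation retracts onto $X_0$. There are a closed disc $D\subset\C$ and a compact set $A_0\subseteq A$ such that the open set $N'=X-(D\times A_0)$ lies in $N$.

Subdivide a loop based in $X_0$ into paths in $N'$ and paths in $\C\times A$ with endpoints in $N'$. Each such endpoint can be joined to $(\C-D)\times A$ within $N'$ by moving its first coordinate. So we may assume that the endpoints lie in $(\C-D)\times A$. Since $\C$ is simply connected and $\C-D$ is path connected, a homotopy of the first coordinate now moves each path of the second kind into $(\C-D)\times A$, fixing its endpoints. The loop is thus homotopic to a loop in $N'$, and hence to one in $X_0$.
\end{proof}

\begin{thm}\label{unip}
If $u$ is unipotent, then $Y_\Omega(u)$ is rationally chain connected and simply connected.
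\end{thm}

\begin{proof}
We may assume $u\in U$. List $W$ as $v_1=e,v_2,\dots$ in order of weakly increasing length, and set
\[
Y^{(k)}=Y_\Omega(u)\cap(X_{v_1}\cup\dots\cup X_{v_k}).
\]
These subvarieties are closed, and $Y^{(1)}$ is a point. By Lemma \ref{lines}, $Y^{(k)}-Y^{(k-1)}$ has the form $\C\times A$. In particular, each of its points lies on a rational curve in $Y^{(k)}$ that meets $Y^{(k-1)}$. Both claims follow by induction, using Lemma \ref{push}.
\end{proof}

\section{Arbitrary Lusztig Varieties}

For a general element $g$ the curves of Lemma \ref{lines} need not stay inside the Lusztig variety, so we let $g$ vary instead. Through the end of Lemma \ref{full}, assume that $G$ is semisimple and simply connected and that $J(w)=S$.

Fix a reduced word $w=s_1\cdots s_k$. A \emph{gallery} is a sequence $(y_0,\dots,y_k)$ in $\B$ with $y_{i-1},y_i$ in relative position $e$ or $s_i$. Set
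\[
\cZ=\{(g,y_0,\dots,y_k): (y_0,\dots,y_k)\text{ is a gallery and } y_k=gy_0\}.
\]
The galleries form an iterated $\mathbb P^1$-bundle over $\B$, and $\cZ$ is a bundle over this variety with fiber $B$. So $\cZ$ is smooth and irreducible. The projection $f:\cZ\to G$ is proper; let $Z(g)$ be its fiber.

Taking $y_0$ defines a surjection $Z(g)\to Y_w(g)$. Its fibers are fibers of the Bott--Samelson resolution of the normal variety $\overline{X_w}$, and so they are connected. By generic smoothness, $f$ is smooth over a dense, open, conjugation invariant set $G^0$ of regular semisimple elements.

\begin{lem}\label{generic}
If $t\in G^0$, then $Z(t)$ is connected and rational, and hence simply connected.
\end{lem}

\begin{proof}
We may assume $t\in T$. Every connected component of $Y_w(t)$ is $T$-stable, so it contains a point $\dot xB$. For $s\in S$, the line $\dot xP_{\{s\}}/B$ joins $\dot xB$ to $\dot x\dot sB$ and lies in $Y_s(t)\subseteq Y_w(t)$. Thus $Y_w(t)$, and with it $Z(t)$, is connected. The torus $T$ has finitely many fixed points on the smooth projective variety $Z(t)$, so the open Bia{\l}ynicki-Birula cell is an affine space.
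\end{proof}

\begin{lem}\label{section}
The map $f$ has a holomorphic section near every regular element of $G$.
\end{lem}

\begin{proof}
Choose a subword $s_{i_1}\cdots s_{i_r}$ containing each simple reflection exactly once, with corresponding simple roots $\alpha_1,\dots,\alpha_r$. Steinberg \cite{St} proved that
\[
\Sigma=U_{\alpha_1}\dot s_{i_1}\cdots U_{\alpha_r}\dot s_{i_r}\cong\C^r
\]
consists of regular elements, meets every regular conjugacy class, and is mapped isomorphically onto $\C^r$ by the fundamental characters. A regular class has codimension $r$ and these characters are constant on it. Hence $(h,n)\mapsto hnh^{-1}$ is a submersion of $G\times\Sigma$ onto the set of regular elements.

Locally on this set we may therefore write $g=hn_1\cdots n_rh^{-1}$, where $h$ and $n_j\in U_{\alpha_j}\dot s_{i_j}$ depend holomorphically on $g$. Let $y_i=hn_1\cdots n_jB$, where $j$ is the number of indices $i_1,\dots,i_r$ that are at most $i$. This is a gallery with $y_k=gy_0$.
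\end{proof}

The first part of the next proof is a local form of the standard argument of \cite[Lemma 1.5]{N}.

\begin{lem}\label{full}
For every $g\in G$, the variety $Y_w(g)$ is connected and simply connected. Each of its points is joined to $Y_e(g)$ by a chain of rational curves in $Y_w(g)$.
\end{lem}

\begin{proof}
The fiber $Z(g)$ is a neighborhood retract in $\cZ$. Since $f$ is proper, there is an open ball $D$ about $g$ such that $Z(g)$ is a retract of $E=f^{-1}(D)$. Put $D^0=D\cap G^0$ and $E^0=f^{-1}(D^0)$.

By Lemma \ref{generic}, $E^0\to D^0$ is a fiber bundle with connected, simply connected fibers. So $E^0$ is connected and $\pi_1(E^0)\cong\pi_1(D^0)$. The complement of $E^0$ in the manifold $E$ is a nowhere dense analytic set. Hence $E$ is connected and $\pi_1(E^0)\to\pi_1(E)$ is surjective.

Since $D$ is a ball, $\pi_1(D^0)$ is normally generated by the boundaries of small discs transverse to the divisors in $D-D^0$ at general points. The nonregular elements of $G$ have codimension three \cite{St}, so these discs lift to $E$ by Lemma \ref{section}. The lifted boundaries normally generate $\pi_1(E^0)$ and are contractible in $E$. Thus $\pi_1(E)=1$. The retract $Z(g)$ is then connected and simply connected, and so is $Y_w(g)$ by Lemma \ref{smale}.

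Now let $z\in Z(g)$. Choose a smooth connected curve $C$ and a map $C\to\cZ$ that sends a point $0$ to $z$ and the general point into $f^{-1}(G^0)$. Let $\cZ_C$ be the closure in $C\times_G\cZ$ of the part lying over $G^0$. It is flat and projective over $C$ with smooth rational general fiber, so its fiber over $0$ is rationally chain connected \cite[IV.3.5]{K}. This fiber contains $z$. It also contains a constant gallery, because the constant galleries form a closed subset of $\cZ_C$ that dominates $C$. A constant gallery maps to $Y_e(g)$.
\end{proof}

We now drop the assumptions on $G$ and $w$.

\begin{thm}\label{simply}
The connected components of $Y_w(g)$ are its intersections with the inverse images of the orbits $M\dot xP_{J(w)}/P_{J(w)}$, for $x\in W_M\backslash W/W_{J(w)}$. Each is simply connected.
\end{thm}

\begin{proof}
Put $I=J(w)$ and let $L$ be the Levi quotient of $P_I$. The set $\overline{B\dot wB}$ is the inverse image in $P_I$ of the corresponding closed Bruhat cell of $L$. Hence the projection $\B\to G/P_I$ restricts to a map
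\[
p:Y_w(g)\longrightarrow (G/P_I)^g
\]
whose fiber over $hP_I$ is the Lusztig variety of $L$ attached to $w$ and the image of $h^{-1}gh$. Since $w$ has full support in $W_I$, Lemma \ref{full} shows that these fibers are nonempty, connected and simply connected. By Lemma \ref{smale}, $p$ is bijective on components and on fundamental groups.

By Lemma \ref{fixed}, the target of $p$ is a disjoint union of varieties $(M/Q)^u$, one for each double coset, with $Q$ parabolic in $M$. Let $B_M\subseteq Q$ be a Borel subgroup. Then $(M/B_M)^u\to(M/Q)^u$ is surjective, and each fiber is the fixed locus of a unipotent element on the flag variety of the Levi quotient of $Q$. Theorem \ref{unip}, with $\Omega=\{e\}$, applies to the source and to the fibers. So $(M/Q)^u$ is connected and simply connected by Lemma \ref{smale}.
\end{proof}

\begin{thm}\label{comp}
The connected components of $Y_\Omega(g)$ are its intersections with the inverse images of the orbits $M\dot xP_J/P_J$, for $x\in W_M\backslash W/W_J$. Each is rationally chain connected.
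\end{thm}

\begin{proof}
Since $\Omega\subseteq W_J$, these intersections are open and closed and they cover $Y_\Omega(g)$. Put $F_x=(M\dot xB/B)^u$, which is rationally chain connected by Theorem \ref{unip}. Lemma \ref{full}, applied to the fibers of the maps $p$ above, joins every point of $Y_\Omega(g)$ to some $F_x$ by rational curves. It remains to join $F_x$ to $F_{xs}$ for $s=s_\alpha\in J$.

If $(x\alpha)(g_s)=1$, then $xs\in W_Mx$ and $F_x=F_{xs}$. Otherwise, conjugate $u$ within $M$ so that $\dot xB\in F_x$. The line $\dot xP_{\{s\}}/B$ is then $g$-stable, so it lies in $Y_s(g)$. The only fixed points of $g_s$ on this line are $\dot xB$ and $\dot x\dot sB$. Since $u$ commutes with $g_s$ and fixes the first, it fixes the second. So the line meets $F_{xs}$.
\end{proof}

\begin{rem}
Thus $Y_\Omega(g)$ is connected exactly when $W=W_MW_J$. Unlike the criterion of \cite{P}, this can hold for simple $G$ with $g_s$ noncentral and $J\ne S$. For example, take $W$, $W_M$ and $W_J$ of types $B_n$, $D_n$ and $B_{n-1}$, with $n\ge2$.
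\end{rem}

\begin{rem}\label{nopave}
Let $G=GL_4$, $w=s_2s_1s_3s_2$, and let $t$ be general. Rotating galleries shows that $Z(t)$ is a $\mathbb P^1$-bundle over the corresponding threefold for $s_1s_3s_2$. That threefold is smooth and connected with $24$ torus fixed points, so its even Betti numbers are $1,11,11,1$. The map $Z(t)\to Y_w(t)$ has fiber $\mathbb P^1$ over the twelve lines forming $Y_{s_2}(t)$, and is bijective elsewhere. So $Y_w(t)$ has virtual Poincar\'e polynomial
\[
(1+q)(1+11q+11q^2+q^3)-12q(1+q)=1+10q^2+12q^3+q^4 .
\]
An affine paving would force $H^2(Y_w(t))=0$, which is impossible for a projective variety of positive dimension.
\end{rem}

\section{Unions of Lusztig Varieties}

In this section we compare $Y_\Omega(g)$ with a complex built from $W$. We use the basic construction for Coxeter groups \cite[Chapter 5]{D}.

Let $|\Omega|$ be the order complex of the poset $\Omega$. For $p\in|\Omega|$, let $w(p)$ be the least vertex of the simplex whose interior contains $p$, and put $J(p)=J(w(p))$. Then $w(p)\ge v$ exactly when $p$ lies in the subcomplex $|\Omega_{\ge v}|$, which is a cone with apex $v$. Define
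\[
\mathcal U=(W\times|\Omega|)/\!\sim\,,\qquad
(x,p)\sim(x',p)\ \text{ if }\ x^{-1}x'\in W_{J(p)}.
\]
The quotient $W_M\backslash\mathcal U$ is a finite simplicial complex. Its points are the pairs $(c,p)$ with $c\in W_M\backslash W/W_{J(p)}$.

\begin{lem}\label{model}
The components of $Y_\Omega(g)$ and of $W_M\backslash\mathcal U$ indexed by $W_MxW_J$ have isomorphic fundamental groups.
\end{lem}

\begin{proof}
Consider the compact semialgebraic set
\[
\widehat Y=\{(y,p):y\in Y_{w(p)}(g)\}=\bigcup_{w\in\Omega}Y_w(g)\times|\Omega_{\ge w}|.
\]
If $y,gy$ are in relative position $v$, then the fiber of $\widehat Y\to Y_\Omega(g)$ over $y$ is the contractible set $|\Omega_{\ge v}|$.

Next send $(y,p)$ to $(c,p)\in W_M\backslash\mathcal U$, where $c$ labels the component of $Y_{w(p)}(g)$ containing $y$. The labels in Theorem \ref{simply} are compatible with the inclusions $Y_v(g)\subseteq Y_w(g)$. So if $\sigma$ is a closed simplex with least vertex $v$ and $F$ is a component of $Y_v(g)$, this map projects $F\times\sigma$ onto a single simplex. It is therefore continuous and semialgebraic. Its fibers are the components of the $Y_{w(p)}(g)$, which are simply connected by Theorem \ref{simply}. Now apply Lemma \ref{smale} to both maps.
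\end{proof}

\begin{thm}\label{pi1}
The component of $Y_\Omega(g)$ indexed by $W_MxW_J$ has fundamental group $\Gamma_x/R_x$.
\end{thm}

\begin{proof}
If $w\in\Omega$ and $s,t\in J(w)$, then $st\le w$ or $ts\le w$ by the subword property. So $\varphi$ maps the standard parabolic subgroup $\tW_{J(w)}$ isomorphically onto $W_{J(w)}$. Define $\widetilde{\mathcal U}$ in the same way as $\mathcal U$, with $\tW$ in place of $W$. This is the basic construction with chamber $|\Omega|$ and mirrors $|\Omega_{\ge s}|$ for $s\in J$.

By \cite[Theorem 9.1.3]{D}, such a space is simply connected provided that the chamber is simply connected, each mirror is nonempty and connected, and the mirrors of $s$ and $t$ meet whenever $st$ has finite order. Here the chamber and the mirrors are cones. If $s\ne t$ and $st$ has finite order in $\tW$, then $st$ or $ts$ is a vertex of both mirrors. Hence $\widetilde{\mathcal U}$ is simply connected.

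The component of $\mathcal U$ containing the chamber of $x$ is isomorphic to $\ker\varphi\backslash\widetilde{\mathcal U}$, and its stabilizer in $W_M$ is $W_M\cap xW_Jx^{-1}$. Its image in $W_M\backslash\mathcal U$ is therefore $\Gamma_x\backslash\widetilde{\mathcal U}$. The action is simplicial, so by Armstrong's theorem \cite{A} the fundamental group of this quotient is $\Gamma_x$ modulo the subgroup generated by all point stabilizers. We show that this subgroup is $R_x$.

A reflection $ysy^{-1}$ of $\tW$ fixes the vertex $(y,s)$. Conversely, a point stabilizer has the form $\Gamma_x\cap y\tW_Iy^{-1}$, where $I=J(w)$ for some $w\in\Omega$. The map $\varphi$ carries it isomorphically onto
\[
x^{-1}W_Mx\;\cap\;\varphi(y)W_I\varphi(y)^{-1}.
\]
This is the stabilizer of a vector in the finite reflection group $x^{-1}W_Mx$, so it is generated by reflections. Every reflection of $W$ lying in $W_I$ is $W_I$-conjugate to an element of $I$, so these generators come from reflections of $\tW$. The theorem now follows from Lemma \ref{model}.
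\end{proof}

\begin{rem}
If $g$ is regular semisimple, the fundamental group is $\ker\varphi$. For example, let $G=GL_5$ and let $\Omega$ be generated by $s_1s_2$, $s_2s_3$, $s_3s_4$ and $s_1s_4$. Then $\tW$ is the reflection group of a hyperbolic quadrilateral with angles $\pi/3,\pi/3,\pi/3,\pi/2$, whose orbifold Euler characteristic is $-1/4$. The kernel is torsion free, preserves orientation and has index $120$. So $Y_\Omega(g)$ has the fundamental group of a closed surface of genus $16$.
\end{rem}

We finish with the Lie algebra case. Let $\fb\subset\fg$ be the Lie algebras of $B\subset G$. A Hessenberg space is a $B$-stable subspace $H\supseteq\fb$ of $\fg$, and $\B(X,H)=\{hB:h^{-1}\cdot X\in H\}$. Let $\mathcal H$ be a nonempty lower ideal in the poset of Hessenberg spaces, and put $J=\{s_\alpha\in S:\fb+\fg_{-\alpha}\in\mathcal H\}$. Define $\tW$ by keeping the relation between $s_\alpha$ and $s_\beta$ exactly when $\fb+\fg_{-\alpha}+\fg_{-\beta}\in\mathcal H$. Let $M\supseteq T$ be the centralizer of the semisimple part of $X$.

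\begin{thm}\label{hess}
The components of $\bigcup_{H\in\mathcal H}\B(X,H)$ are indexed by $W_M\backslash W/W_J$. They are rationally chain connected and have fundamental groups $\Gamma_x/R_x$.
\end{thm}

\begin{proof}
The preceding proofs apply with four changes.

First, in Lemma \ref{lines}, conjugation by $U_\gamma$ changes an element of $\operatorname{Lie}U$ by root vectors of greater height, and these lie in $\dot v\cdot\fb$, as in \cite{P}.

Second, set $J(H)=\{s_\alpha\in S:\fg_{-\alpha}\subseteq H\}$. Then $H\subseteq\operatorname{Lie}P_{J(H)}$ (see \cite[\S3]{P}), so $H$ is the inverse image of a Hessenberg space of the Levi quotient.

Third, when $J(H)=S$, replace $f$ by the proper map $G\times^BH\to\fg$. Its source is smooth and irreducible and its fibers are the $\B(X,H)$. Kostant's slice \cite{Ko} lies in $H$ and takes the place of $\Sigma$ in Lemma \ref{section}.

Fourth, replace the relative position of $y=hB$ and $gy$ by the smallest Hessenberg space containing $h^{-1}\cdot X$. The chamber $|\mathcal H|$ and its mirrors are again cones, with apexes $\fb$ and $\fb+\fg_{-\alpha}$.
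\end{proof}

\end{document}
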